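\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}
\title{Failure of Jarzynski's equality for hard spheres\\ at every finite wall speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An example: $N$ hard spheres start in canonical equilibrium in a suitable convex vessel, whose walls then move outwards as slowly as one likes. No work is done, yet the entropy rises by more than $N\ln2$. Hence $\langle e^{-\beta W}\rangle<2^{-N}e^{-\beta\Delta F}$, with no sudden step. The cause is jamming of the reversed process, and it survives at arbitrarily low density. For spheres of diameter $\sigma$ in a ball whose radius grows from $R_0$ by at least $2\sigma$, Jarzynski's equality holds at every speed if $N<2R_0/\sigma$ and fails at every speed if $N\ge4\pi R_0/\sigma+9$.
\end{abstract}
\maketitle

Jarzynski's equality \cite{jar97,jar00} asserts that
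\begin{equation}
J\equiv e^{\beta\Delta F}\left<e^{-\beta W}\right>=1 \label{JE}
\end{equation}
at any switching rate. The system starts in canonical equilibrium at inverse temperature $\beta$, $W$ is the work it receives in one run, the brackets average over runs, and $\Delta F$ is the change of its equilibrium free energy.

Gross \cite{gross}, following Sung \cite{sung}, objected that the sudden expansion of an ideal gas has $J=(V_0/V_1)^N$, and proposed $J\le1$ instead. Jarzynski's reply \cite{reply} has two parts. If a partition is removed, the gas was not canonically distributed to begin with, as Crooks had noted. If a piston is withdrawn, rare fast particles catch up with it, and the equality {\em ``remains valid for any finite piston speed''}. This rests on the ideal gas calculation of Lua and Grosberg \cite{lua}, and the reply warns that hard walls need care. The same conclusion was reached for the Jepsen gas \cite{bena} and the quantum piston \cite{quan,funo}.

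Murashita, Funo and Ueda \cite{murashita} later showed that in general $1-J$ is the probability of reversed paths that have no forward partner. Their examples involve a removed partition, a local instead of a global equilibrium, an absorbing trap or an error-free measurement. I show here that none of these is needed, and that the finite-speed answer does not extend to hard spheres.

The system consists of $N$ elastic spheres of diameter $\sigma$ and unit mass in dimension $d=2$ or $3$. Their centres are confined to a compact convex set $K_t$, $0\le t\le\tau$; the material walls lie $\sigma/2$ further out. $K_t$ is either a ball of radius $\rho(t)$ or a polyhedron $\{x:\hat n_\alpha\cdot x\le b_\alpha(t)\}$ with fixed, distinct unit normals. An {\em expansion} consists of finitely many stages in which $\rho$ or the $b_\alpha$ are nondecreasing and continuously differentiable. The configuration space is
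\begin{equation}
{\cal C}_t={\cal C}(K_t)=\{q\in K_t^N:\ |q_i-q_j|\ge\sigma,\ i\ne j\}.
\end{equation}
Its volume $|{\cal C}_0|$ is assumed positive, and $e^{-\beta\Delta F}=|{\cal C}_\tau|/|{\cal C}_0|$. The initial state is canonical on the {\em whole} of ${\cal C}_0$. A heat bath is optional. If present, it redraws the velocities at finitely many given times, by any Markov rule that preserves the Maxwell distribution at fixed positions.

\section{Slow counterexample}

{\bf Theorem 1.} {\em Let $d=3$, $N\ge2$ and $M=3\cdot2^{N-1}$. There are a convex polyhedron $K$ and $M$ truncations $K_c$ of it with the following properties.

(a) If $K_c$ is expanded to $K$ by withdrawing the truncating walls, at any speed, then $W\equiv0$. The corresponding values $J_c$ do not depend on the speed, and $\sum_cJ_c=1$.

(b) If this is followed by any further expansion of $K$, the same for all $c$, then $\sum_cJ_c\le1$.

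In either case $J_c\le1/M<2^{-N}$ for at least one $c$, and $J_c\le2/M$ for at least half of them.}

To build the vessel, take planar unit vectors $e_1,e_2,e_3$ at $120^\circ$ to each other and a continuous, strictly concave function $0<r(x)\le\sigma/4$ on $[0,N\sigma]$. Put $x_1=0$ and $r_i=r(x_i)$. By the intermediate value theorem one can choose successively $x_{i+1}\in(x_i,x_i+\sigma)$ with
\begin{equation}
(x_{i+1}-x_i)^2+r_i^2+r_ir_{i+1}+r_{i+1}^2=\sigma^2. \label{layers}
\end{equation}
Note that $x_{i+1}-x_i>\sigma/2$. Let $B$ be the convex hull of the $3N$ points $p_{i,k}=(r_ie_k,x_i)$, a thin barrel of triangular cross section. Because $r$ is strictly concave, all these points are vertices, and $B$ is a stack of $N-1$ frusta.

By eq.~(\ref{layers}), $|p_{i,k}-p_{i+1,l}|=\sigma$ for $k\ne l$. All other pairs of vertices of a frustum are closer. A polyhedron attains its diameter only at vertices. So two points of one frustum are at distance $\ge\sigma$ only if they are a bottom and a top vertex with $k\ne l$.

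Now take any configuration in ${\cal C}(B)$, with heights $x_1'\le\dots\le x_N'$. Clearly $x_1'\ge x_1$. If $x_i'\ge x_i$ but $x_{i+1}'<x_{i+1}$, two centres lie in one frustum with neither on its top face, which is impossible. Hence $x_i'\ge x_i$ for all $i$. Starting from the other end gives $x_i'\le x_i$. Up to relabelling, the configuration is therefore
\begin{equation}
(p_{1,c_1},\dots,p_{N,c_N}),\qquad c_i\in\{1,2,3\},\quad c_{i+1}\ne c_i .
\end{equation}
Conversely, each of these $M$ words $c$ gives an allowed configuration.

For each vertex of $B$ choose a plane that strictly separates it from the other vertices, with normals in general position. Let $\delta>0$ be less than the distance from any vertex to any of these planes. Let $K$ be $B$ dilated by $1+\epsilon$ about an interior point of its axis. For small $\epsilon$, compactness shows that every configuration in ${\cal C}(K)$ has its centres within $\delta$ of the vertices of one word. Thus ${\cal C}(K)$ splits into $M$ open and closed pieces $P_c$. Each has positive volume, since dilating a word by $1+\epsilon/2$ makes all constraints strict.

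Let $K_c$ be $K$ with the $2N$ vertices not used by $c$ cut off along their planes. Every other word needs one of these vertices, whereas no centre of a configuration in $P_c$ touches a cutting plane. Therefore
\begin{equation}
{\cal C}(K_c)=P_c .
\end{equation}
Start from equilibrium in $K_c$ and withdraw the cutting planes. The motion is continuous, so it stays in $P_c$ and never meets a moving wall. Hence
\begin{equation}
W\equiv0,\qquad J_c=|P_c|/|{\cal C}(K)|,
\end{equation}
which proves (a). For the smallest $P_c$ the equilibrium entropy has risen by $-\ln J_c>N\ln2$. This is the factor that Gross obtains from a sudden doubling of the volume.

A single flat piston already gives a violation. If only $p_{1,3}$ is cut off and then restored, the threefold symmetry gives $W\equiv0$ and $J=2/3$ exactly, for every $N\ge2$.

One may object that ${\cal C}(K)$ is disconnected. Part (b) removes this objection, since the further expansion may end with a dilute gas in an arbitrarily large box. At the end of the first stage the gas is still canonical on $P_c$. Let $G(q)$ be the mean of $e^{-\beta W}$ in the further expansion, started at $q$ with Maxwellian velocities. Then
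\begin{equation}
J_c=\frac1{|{\cal C}_\tau|}\int_{P_c}G\,dq .
\end{equation}
So $\sum_cJ_c$ equals $J$ for the further expansion alone, started from equilibrium in $K$. This is at most $1$ by Theorem 2 below, which proves (b).

\section{Where the derivation breaks}

The usual proof changes variables from the initial to the final phase point. This needs a flow that preserves volume and is {\em onto}, as Sung emphasized \cite{sung}. I first check what is true of the flow when the walls move, by adapting the flux argument known for fixed walls \cite{cip}.

Write $X_t={\cal C}_t\times\mathbb R^{dN}$ and $E=|v|^2/2$, and write the pair and wall constraints as $g_\alpha(q,t)\ge0$. A collision is {\em regular} if exactly one $g_\alpha$ vanishes and $\dot g_\alpha=\partial_tg_\alpha+v\cdot\nabla g_\alpha\ne0$.

{\bf Lemma.} {\em Let the walls move with continuous velocity, inwards or outwards, during $[s,t]$. Almost every state in $X_s$ either reaches time $t$ after finitely many regular collisions, or undergoes infinitely many regular collisions with unbounded energy. On states of the first kind, the evolution $\Phi$ is one-to-one and preserves Lebesgue measure.}

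For the proof, label the free motion through $(q,v)$ at time $t'$ by $(q-t'v,v)$. Lebesgue measure on the labels pulls back to the hypersurface $g_\alpha=0$ as the flux measure
\begin{equation}
d\phi=|\dot g_\alpha|\,\delta(g_\alpha)\,dt'\,dq\,dv .
\end{equation}
Grazing states have zero flux. So do states on two hypersurfaces at once, because at fixed time two distinct constraints meet in a set of zero area. By the area formula, the labels of free motions that meet such states form a null set.

Free flight keeps the label, so it preserves the measure from one collision to the next, and likewise from time $s$ or up to time $t$. A collision reflects $v$ in the affine hyperplane $\dot g_\alpha=0$ at fixed $(q,t')$, so it preserves $\phi$. Both steps are one-to-one. By induction on $k$, the $k$th collision is almost surely regular if it occurs, and its state is a one-to-one, measure-preserving function of the initial state. This also gives the assertion on $\Phi$.

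Finally, let $S$ be the set of initial states with infinitely many collisions and energy at most $E_0$ throughout. The sets of their first, second, \dots\ collision states are disjoint, since a trajectory can be retraced uniquely. Each has flux $|S|$. The total flux at energies $\le E_0$ is finite, so $|S|=0$. This proves the Lemma.

A wall with outward normal $\hat n$ and outward speed $u$ changes the velocity of sphere $i$ by $-I\hat n$, where
\begin{equation}
I=2(v_i\cdot\hat n-u)>0,\qquad \Delta E=-uI. \label{impulse}
\end{equation}
In an expansion the walls never raise the energy, so the forward process is almost surely well defined. Whether it is onto is a geometrical question. Call $P$ a {\em pocket} if, for some $t$, it is open and closed in ${\cal C}_t$ and disjoint from ${\cal C}_0$.

{\bf Theorem 2.} {\em For every expansion, with or without the bath, $J\le1$, and every pocket $P$ gives}
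\begin{equation}
J\le1-|P|/|{\cal C}_\tau| . \label{pocket}
\end{equation}
{\em On the other hand, $J=1$ if $K_0$ contains a ball of radius $\rho_0>(N-1)\sigma/2$.}

Let $d\mu_t=e^{-\beta E}dq\,dv$ on $X_t$, with total mass $Z_t$. Let $W_t$ be the work done up to time $t$ and $z_t$ the phase point. Define the density $f_t$ by
\begin{equation}
Z_0\left<e^{-\beta W_t}\,{\bf 1}_A(z_t)\right>=\int_Af_t\,d\mu_t .
\end{equation}
Then $f_0=1$ and $J=Z_\tau^{-1}\int f_\tau\,d\mu_\tau$. Between actions of the bath, work is the change of energy. By the Lemma,
\begin{equation}
f_t=\begin{cases}f_s\circ\Phi^{-1}&\text{on }\Phi(X_s),\\ 0&\text{elsewhere.}\end{cases}\label{transport}
\end{equation}
The bath preserves $\mu_t$. It therefore preserves the bounds $0\le f_t\le1$ and the missing weight $\Lambda_t=\int(1-f_t)\,d\mu_t$. This gives $J\le1$. Since $E\circ\Phi\le E$, eq.~(\ref{transport}) also gives
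\begin{equation}
\Lambda_t\ge\int_{X_s}(1-f_s)\,e^{-\beta E\circ\Phi}\,dq\,dv\ge\Lambda_s .
\end{equation}
Weight once missing is never recovered.

Up to time $t$ the configuration follows a continuous path in ${\cal C}_t$ that starts in ${\cal C}_0$. It cannot enter a pocket of ${\cal C}_t$, so $f_t=0$ there. Hence $\Lambda_\tau\ge\Lambda_t\ge Z_\tau|P|/|{\cal C}_\tau|$, which is eq.~(\ref{pocket}).

For the last assertion it suffices to bound the energy in the reversed process, a compression, on any interval of smooth wall motion. The Lemma then shows that almost every final state can be traced back. So $\Phi$ is onto up to a null set, and $f_t\equiv1$.

Let $o$ be the centre of the ball in $K_0$, and fix $q\in{\cal C}_t$. A cluster of touching spheres has a spanning tree of length at most $(N-1)\sigma$. Its centres thus lie within $(N-1)\sigma/2$ of the midpoint $y$ of a longest path in that tree. For the spheres of this cluster put $w_i=o-y+\epsilon q_i$. At a pair contact,
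\begin{equation}
(w_i-w_j)\cdot(q_i-q_j)=\epsilon\sigma^2>0. \label{wpair}
\end{equation}
At a wall contact $\hat n\cdot(q_i-o)\ge\rho_0$, so for small $\epsilon>0$
\begin{equation}
\hat n\cdot w_i\le-\rho_0+\tfrac12(N-1)\sigma+\epsilon\,\hat n\cdot q_i<0 . \label{wwall}
\end{equation}
Thus there is no balanced configuration in the sense of \cite{bbk}, where a corresponding threshold is found for the topology of ${\cal C}$.

The two sign conditions are linear in $w$ and persist near $(q,t)$. A partition of unity and a rescaling give a smooth field $w(q,t)$, on a compact set, that is positive in the sense of eq.~(\ref{wpair}) at every pair contact and has $\hat n\cdot w_i\le-1$ at every wall contact.

Follow the virial $A=\sum_iw_i\cdot v_i$ along the compression, and let $\bar u$ bound the wall speeds. Pair collisions raise $A$ and leave $E$ unchanged. By eq.~(\ref{impulse}), a wall collision raises $A$ by at least $I$ and $E$ by at most $\bar uI$. So
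\begin{equation}
Y=E-\bar uA+C_0
\end{equation}
never increases in a collision. Since $|A|\le C\sqrt E$, we can choose $C_0$ so that $Y\ge(1+E)/2$. In free flight $|\dot A|\le C'(1+E)$, whence $\dot Y\le2C'\bar uY$. Gronwall's inequality bounds $Y$ and with it $E$. This proves Theorem 2.

\section{Dilute counterexample}

The vessel of Theorem 1 is tightly filled and specially shaped. Neither feature is needed for $J<1$.

{\bf Theorem 3.} {\em Let the vessel be a ball whose material radius $R=\rho+\sigma/2$ grows from $R_0$ to $R_1\ge R_0+2\sigma$. If $N<2R_0/\sigma$, then $J=1$. If}
\begin{equation}
N\ge2\pi(d-1)R_0/\sigma+9, \label{threshold}
\end{equation}
{\em then $J\le1-\lambda_0$, where $\lambda_0>0$ depends only on $d$, $N$, $R_0/\sigma$ and $R_1/\sigma$. In particular, it is independent of the temperature, the bath and the time course of the expansion.}

The first part is contained in Theorem 2. For the second we need a pocket. Sparse stable packings are known in other settings \cite{boroczky,kahle,dennis}. Here a ring ($d=2$) or the familiar antiprism ($d=3$) will do, and the stress method of Roth and Whiteley and of Connelly \cite{roth,connelly} shows that it is jammed. I give the argument in full.

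Write $\rho_{0,1}=R_{0,1}-\sigma/2$ and put
\begin{equation}
m=\left\lceil\frac{2\pi(\rho_0+\sigma)}\sigma\right\rceil,\quad\theta=\frac\pi m,\quad a=\frac\sigma{2\sin\theta}.
\end{equation}
We use $n=(d-1)m$ of the spheres; eq.~(\ref{threshold}) ensures $n\le N$. With $k$ taken modulo $n$, place them at
\begin{align}
p_k&=(a\cos2k\theta,\ a\sin2k\theta)&&(d=2),\nonumber\\
p_k&=(a\cos k\theta,\ a\sin k\theta,\ (-1)^kh)&&(d=3),
\end{align}
where $h^2=\sigma^2/4-a^2\sin^2(\theta/2)>0$. For $d=2$, sphere $k$ touches $k\pm1$. For $d=3$ it touches $k\pm1$ and $k\pm2$. All other distances are larger than $\sigma$.

The $p_k$ have a common length $\rho_*$, with $a\le\rho_*<a+\sigma/2$. Since $m\ge7$, we have $\theta<1/2$ and $0<1/\sin\theta-1/\theta<0.1$. Therefore
\begin{equation}
\rho_0+\sigma<\rho_*<\rho_0+2\sigma\le\rho_1 . \label{rstar}
\end{equation}

There are positive weights $\omega_{kj}=\omega_{jk}$ on the contacts, and $\omega_0>0$, such that
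\begin{equation}
\sum_j\omega_{kj}(p_k-p_j)=\omega_0\,p_k . \label{stress}
\end{equation}
For $d=2$ take $\omega_{k,k\pm1}=1$ and $\omega_0=2(1-\cos2\theta)$. For $d=3$ take
\begin{equation}
\omega_{k,k\pm1}=1,\quad\omega_{k,k\pm2}=\frac1{2(1-\cos\theta)},\quad\omega_0=4 .
\end{equation}
The vertical part of eq.~(\ref{stress}) then reads $4=\omega_0$. The horizontal part reads $2(1-\cos\theta)+2(1+\cos\theta)=\omega_0$.

For displacements $\xi=(\xi_k)$ consider the linearized constraints
\begin{equation}
\ell_{kj}=(p_k-p_j)\cdot(\xi_k-\xi_j),\qquad\ell_k=-p_k\cdot\xi_k ,
\end{equation}
the first for touching pairs only. Eq.~(\ref{stress}) gives $\sum_{k<j}\omega_{kj}\ell_{kj}+\omega_0\sum_k\ell_k=0$. So if none of these forms is negative, all of them vanish.

Suppose they all vanish. Then $p_k\cdot\xi_k=0$, and $p_k\cdot\xi_j+p_j\cdot\xi_k=0$ for touching pairs. Any $d$ consecutive spheres touch each other, and their centres form a basis of $\mathbb R^d$ because $\rho_*>\sigma$. On them $\xi_j=\Omega_kp_j$ with an antisymmetric matrix $\Omega_k$. The antisymmetric matrix $\Omega_{k+1}-\Omega_k$ annihilates $d-1$ independent vectors, so it is zero. Hence $\xi$ is an infinitesimal rotation.

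By compactness of the unit sphere there is thus a $\kappa>0$ such that
\begin{equation}
\min\{\ell_{kj},\ell_k\}\le-\kappa|\xi| \label{kappa}
\end{equation}
for all $\xi$ orthogonal to the infinitesimal rotations.

Now let $q$ be any allowed configuration with centres in a ball of radius $\rho$. Let $D(q)$ be the Euclidean distance from $(q_1,\dots,q_n)$ to the set of rotated copies of $p$. After a rotation $q_k=p_k+\xi_k$, with $|\xi|=D$ and $\xi$ orthogonal to the infinitesimal rotations. The exact constraints imply $\ell_{kj}\ge-|\xi|^2$ and $\ell_k\ge-(\rho^2-\rho_*^2)/2$. With eq.~(\ref{kappa}),
\begin{equation}
\kappa D\le\max\left\{D^2,\ \tfrac12(\rho^2-\rho_*^2)\right\}. \label{gap}
\end{equation}

Fix $\rho\in(\rho_*,\rho_1)$ with $\rho^2-\rho_*^2<\kappa^2$. The expansion passes through this radius at some time $t$. The set
\begin{equation}
P=\{q\in{\cal C}_t:\ D(q)<\kappa/2\}
\end{equation}
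is open and closed in ${\cal C}_t$, because eq.~(\ref{gap}) excludes $D=\kappa/2$. For $q\in{\cal C}_0$, eq.~(\ref{gap}) with $\rho_0$ in place of $\rho$ leaves only $D=0$ or $D\ge\kappa$. The first is impossible since $\rho_*>\rho_0$. So $P$ is a pocket.

It remains to see that $|P|>0$. Dilate $p$ slightly, and take the other $N-n$ centres from an interior point of ${\cal C}_0$. By eq.~(\ref{rstar}) they are more than $\sigma$ away from the first $n$. All constraints are strict, so this is an interior point of $P$. Eq.~(\ref{pocket}) now proves Theorem 3 with $\lambda_0=|P|/|{\cal C}_\tau|$.

The number of spheres at which the equality breaks down is thus of order $R_0/\sigma$. In three dimensions the packing fraction at the bound (\ref{threshold}) is about $(\pi/2)(\sigma/R_0)^2$, which is arbitrarily small. For $R_0=5$ cm and $\sigma=0.3$ nm, about $2.1\times10^9$ spheres suffice.

Three limits of these results should be stated. The range $2\le N\sigma/R_0\lesssim2\pi(d-1)$ is not decided. In a dilute gas $\lambda_0$ is the weight of a nearly jammed state, so Theorem 3 concerns exact validity and predicts no measurable error; the large violations are those of Theorem 1. Finally, the hard cores are essential. Nothing here contradicts eq.~(\ref{JE}) for smooth Hamiltonians whose flow exists in both time directions.

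The missing weight has a simple meaning. Without a bath, $f_\tau$ is the indicator of the states that can be traced back to time $0$. By the Lemma, almost every other state acquires unbounded energy when run backwards, as in a Lubachevsky--Stillinger compression that jams \cite{ls}. For an isolated hard-sphere gas the relation of \cite{murashita} therefore takes the form
\begin{equation}
\left<e^{-\beta W}\right>=(1-\lambda)\,e^{-\beta\Delta F},
\end{equation}
where $\lambda$ is the probability that the reversed compression, started in equilibrium, drives the energy beyond all bounds in finite time. Since $\lambda$ is at least the weight of any pocket, slowing the walls cannot remove it.

\end{document}
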